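\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MPH}[1]{{}_{#1}\mathrm{MPH}^{*}}
\newcommand{\MVPH}[1]{{}_{#1}\mathrm{MVPH}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
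\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\bm{X}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Separation and Characterization of Multivariate Phase-Type Classes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peralta~\cite{peralta} showed that Kulkarni's reward class $\mathrm{MPH}^*$ is strictly smaller than the projection class $\mathrm{MVPH}$ in three or more variates, and left the bivariate case open. We settle that case and strengthen the separation in all dimensions. For each $n\ge2$ we give an explicit $n$-variate law that has no Markovian reward representation, although its image under every non-negative matrix of rank less than $n$ has one. It follows that projections of dimension $1,2,\ldots,n$ define a strictly decreasing chain of classes from $\mathrm{MVPH}$ to $\mathrm{MPH}^*$. We then prove a multivariate version of O'Cinneide's characterization theorem for a weakly dense family of laws, defined by a simple dominant pole condition. Such a law belongs to $\mathrm{MPH}^*$ exactly when its density has no zero, and to $\mathrm{MVPH}$ exactly when its density does not vanish on a whole level set of a non-negative linear form. A bivariate example shows that the pole condition cannot be dropped.
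\end{abstract}

\section{Introduction}

A phase-type (PH) distribution is the law of the time at which a finite Markov chain is absorbed. On the half-line, the existence of such a chain can be decided from the law itself. By O'Cinneide's theorem~\cite{ocinneide}, a law with a rational Laplace transform is PH precisely when its density is positive and its transform has a single pole of maximal real part.

For random vectors there are two competing notions. Kulkarni~\cite{kulkarni}, extending Assaf, Langberg, Savits and Shaked~\cite{assaf}, lets each coordinate collect a reward along the path of one chain; the resulting class is $\mathrm{MPH}^*$. Bladt and Nielsen~\cite{bn2010} ask only that all non-negative linear combinations of the coordinates be PH, which gives the class $\mathrm{MVPH}$. The first class is contained in the second, and they asked whether the two agree.

The closest earlier work is that of Peralta~\cite{peralta}. He proved that the matrix-exponential analogues of the two classes coincide, and that the phase-type classes differ in $n\ge3$ variates. His counterexample is built from a Wishart matrix. It is excluded from $\mathrm{MPH}^*$ because the leading form of its denominator does not split into linear factors, or alternatively because its support is a round cone. The case $n=2$ is stated there as an open problem. Those results also leave open whether the classes agree among laws that pass both tests, and they give no sufficient condition for membership in $\mathrm{MPH}^*$.

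Our first result is a separation for all $n\ge2$. In two variates, the density
\begin{equation}\label{eq-bivariate}
 f(x_1,x_2)=\tfrac1{10}\,(1+x_1+x_2)\bigl((x_1-1)^2+(x_2-1)^2\bigr)e^{-x_1-x_2},\qquad x_1,x_2\ge0,
\end{equation}
belongs to $\mathrm{MVPH}$ and not to $\mathrm{MPH}^*$. Its $n$-variate counterpart has a stronger property: every non-negative linear image of rank less than $n$ belongs to $\mathrm{MPH}^*$ (Theorem~\ref{thm-sep}). Thus replacing one-dimensional projections by projections of dimension $n-1$ still does not recover the reward class (Corollary~\ref{cor-chain}). These laws have full support and their denominators are products of linear factors, so they pass both tests of~\cite{peralta}.

Our second result determines both classes exactly within a large family. We say that a law is of \emph{Perron type} if, after uniformization, its transform has a simple dominant pole in every non-negative direction and its density is positive at the origin. The condition involves only the transform. Theorem~\ref{thm-char} states that such a law is in $\mathrm{MPH}^*$ if and only if its density has no zero, and in $\mathrm{MVPH}$ if and only if its density does not vanish identically on any slice $\langle\ba,\x\rangle=t$. To our knowledge no multivariate characterization of this kind was previously available. Positivity alone is not enough (Theorem~\ref{thm-positive}); a related failure for point processes appears in~\cite{peraltarap}.

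The proof of the characterization follows the route that Maier~\cite{maier} took in one variable, where O'Cinneide's theorem is deduced from Soittola's theorem~\cite{soittola} on positive rational series. We also borrow the device, used in proofs of Soittola's theorem~\cite{soittola,berstel}, of passing to arithmetic progressions and dividing out a geometric factor. In several variables the numbers in that construction become polynomials, and all their coefficients must be non-negative. We obtain this from a saddle-point estimate of the smooth-point type in~\cite{pw}, made uniform up to the boundary of the simplex. That step is an analogue, for algebraic functions, of results of De Angelis~\cite{deangelis} and Tan and To~\cite{tanto} on high powers of a polynomial; see also~\cite{ms}.

Section~\ref{sec-defs} fixes notation and recalls the facts we use. Section~\ref{sec-sep} proves the separation results. Section~\ref{sec-char} proves the characterization, and Section~\ref{sec-remarks} discusses what remains open.

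\section{Definitions and preliminaries}\label{sec-defs}

Let $n\ge2$, $\R_+=[0,\infty)$ and $\N=\{0,1,\ldots\}$. We write $|\x|=\sum_j|x_j|$, while $\|\x\|$ is the Euclidean norm and $\one$ is the vector of ones. For $\mm\in\N^n$ we use the usual multi-index notation $\x^\mm$, $\mm!$, $\binom{\mm}{\bk}$ and $\partial^\mm$. A \emph{form} is a homogeneous polynomial. The Laplace transform of $\X$ is $L_{\X}(\s)=\E[e^{-\langle\s,\X\rangle}]$. As in~\cite{peralta}, a left subscript gives the number of variates.

\begin{definition}[$\MPH{n}$]
Consider a finite Markov chain $(J_t)$ with sub-probability initial vector $\balpha$, transient subgenerator $\T$ and absorption time $\tau$, and let $\K$ be a non-negative matrix with $n$ columns. The class $\MPH{n}$ consists of the laws of the vectors $\X$ with $X_j=\int_0^\tau \K_{J_t j}\,dt$. With $\mathbf t=-\T\one$ and $p_0=1-\balpha\one$, the transform is
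\[
 L_{\X}(\s)=p_0+\balpha\bigl(-\T+\diag(\K\s)\bigr)^{-1}\mathbf t .
\]
\end{definition}

\begin{definition}[Projection classes]
For $1\le k\le n$, we write $\X\in\MVPH{n}^{(k)}$ if $\X$ takes values in $\R_+^n$ and $\A\X\in\MPH{k}$ for every $\A\in\R_+^{k\times n}$.
\end{definition}

\begin{remark}\label{rem-closure}
The class $\mathrm{MPH}^*$ is closed under non-negative linear maps, by changing $\K$. It is also closed under finite mixtures, independent sums and geometric sums, by choosing between chains, running them in succession, and restarting a chain on absorption. Moreover $\MPH{1}$ is the class PH~\cite{kulkarni}. Hence the classes $\MVPH{n}^{(k)}$ decrease with $k$. The first is the class $\MVPH{n}$ of Bladt and Nielsen, and the last is $\MPH{n}$.
\end{remark}

\begin{theorem}[O'Cinneide~\cite{ocinneide}]\label{thm-oc}
An absolutely continuous law on $\R_+$ with a rational Laplace transform is PH if and only if its continuous density is strictly positive on $(0,\infty)$ and its transform has a unique pole of maximal real part.
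\end{theorem}

For a rate $\lambda>0$, put
\begin{equation}\label{eq-unif}
 z_j=\frac{\lambda}{\lambda+s_j},\qquad \phi_\mm(\x)=\lambda^n\frac{(\lambda\x)^\mm}{\mm!}e^{-\lambda|\x|},\qquad \x\in\R_+^n .
\end{equation}
Then $\phi_\mm$ is the density of a vector of independent Erlang variables, and its transform is $\z^{\mm+\one}$.

\begin{definition}
The \emph{$\R_+$-rational} series form the smallest set of formal power series in $z_1,\ldots,z_n$ that contains the polynomials with non-negative coefficients and is closed under sums, products, and the operation $G\mapsto(1-G)^{-1}$ for $G(\zero)=0$.
\end{definition}

The next lemma is the multivariate form of a standard link between such series and Markov chains~\cite{maier}.

\begin{lemma}\label{lem-rational}
Suppose that $C(\z)=\sum c_\mm\z^\mm$ is non-zero and $\R_+$-rational, and that $g=\sum c_\mm\phi_\mm$ is integrable. Then $g$ is a positive multiple of an $\MPH{n}$ density.
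\end{lemma}

\begin{proof}
We claim that if $F$ is $\R_+$-rational and $0<F(\one)<\infty$, then $F(\z)/F(\one)$ is an $\MPH{n}$ transform. We use induction on the construction of $F$, discarding zero terms. A polynomial corresponds to a finite mixture of Erlang vectors. If $F$ is a sum or product of non-zero series, both are finite at $\one$, and we obtain a mixture or an independent sum. If $F=(1-G)^{-1}$, then $G(\one)<1$, and we obtain a geometric sum. Remark~\ref{rem-closure} proves the claim. Now apply it to $F=z_1\cdots z_nC$, for which $F(\one)=\int g$.
\end{proof}

The main results can be summarized as follows.
\[
\begin{array}{l|l|l}
\text{setting}&\text{result}&\text{reference}\\\hline
n\ge2&\MPH{n}\subsetneq\MVPH{n}^{(n-1)}\subsetneq\cdots\subsetneq\MVPH{n}^{(1)}=\MVPH{n}&\text{Corollary~\ref{cor-chain}}\\
\text{Perron type}&\MPH{n}\iff\text{the density has no zero}&\text{Theorem~\ref{thm-char}(a)}\\
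\text{Perron type}&\MVPH{n}\iff\text{the density vanishes on no slice}&\text{Theorem~\ref{thm-char}(b)}
\end{array}
\]

\section[Separation of MPH* and MVPH]{Separation of $\MPH{n}$ and $\MVPH{n}$ for $n\ge2$}\label{sec-sep}

We need one necessary and one sufficient condition for membership in $\MPH{n}$. The necessary condition extends the familiar fact that a PH density cannot decrease faster than at a fixed exponential rate.

\begin{lemma}[Dilation inequality]\label{lem-dilation}
Let $\X\in\MPH{n}$ have a density $f$ that is continuous on $\R_+^n$. There is $\Lambda<\infty$ such that
\begin{equation}\label{eq-dilation}
 t^nf(t\x)\ge e^{-\Lambda(t-1)|\x|}f(\x),\qquad \x\in\R_+^n,\ t\ge1 .
\end{equation}
In particular, if $f(\zero)>0$, then $f>0$ on all of $\R_+^n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum of $-\T_{ii}/|\K_{i,\cdot}|$ over the states whose reward row $\K_{i,\cdot}$ is non-zero. Condition on the sequence of visited states, and ignore the visits to states with zero reward row. Then $\X=\sum_{a=1}^\ell\xi_a\bv_a$, where the $\bv_a\in\R_+^n$ are fixed with $|\bv_a|=1$, and the $\xi_a$ are independent exponential variables with rates $\lambda_a\le\Lambda$. In particular $|\X|=\sum_a\xi_a$. The density of $(\xi_a/t)_a$ relative to that of $(\xi_a)_a$ is
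\[
 t^\ell\exp\Bigl(-(t-1)\sum_a\lambda_a\xi_a\Bigr)\ge e^{-\Lambda(t-1)|\X|}.
\]
Averaging over the sequence of states gives $\E[g(\X/t)]\ge\E[g(\X)e^{-\Lambda(t-1)|\X|}]$ for all measurable $g\ge0$. This is~\eqref{eq-dilation} almost everywhere, and continuity gives it everywhere. If $f(\zero)>0$, then $f(\x/t)>0$ for large $t$, and~\eqref{eq-dilation} at the point $\x/t$ yields $f(\x)>0$.
\end{proof}

The sufficient condition is in the spirit of P\'olya's theorem on positive forms.

\begin{lemma}\label{lem-poly}
Let $p$ be a polynomial of degree $d$ that is strictly positive on $\R_+^n$, and suppose that every monomial of degree $d$ has a strictly positive coefficient in $p$. Then, for each $\mu>0$, the function $p(\x)e^{-\mu|\x|}$ is a positive multiple of an $\MPH{n}$ density.
\end{lemma}

\begin{proof}
By scaling we may take $\mu=1$. For $0<h\le1$ and a polynomial $g=\sum_\bk g_\bk\x^\bk/\bk!$, define
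\[
 g^{[h]}(\x)=\sum_\bk\frac{g_\bk}{\bk!}\prod_{j=1}^n\prod_{i=0}^{k_j-1}(x_j-ih).
\]
This polynomial has the same leading form as $g$. Its coefficients are bounded in $h$ and tend to those of $g$ as $h\to0$.

For $|\bl|\le d$, all coefficients of the leading form of $\partial^\bl p$ are positive. Hence there is $R>0$ such that
\begin{equation}\label{eq-far}
 (\partial^\bl p)^{[h]}(\x)>0\qquad\text{for }\x\in\R_+^n,\ |\x|\ge R,\ |\bl|\le d,\ 0<h\le1 .
\end{equation}
Fix $h$ so small that $p^{[h]}>0$ also on $\{\x\in\R_+^n:|\x|\le R\}$, and put
\[
 q(\mm)=p^{[h]}(h\mm)=\sum_\bk p_\bk h^{|\bk|}\binom{\mm}{\bk}>0,\qquad\mm\in\N^n .
\]
Multiplying power series gives $e^{|\x|/h}p(\x)=\sum_\mm q(\mm)(\x/h)^\mm/\mm!$ on $\R_+^n$. With $\lambda=1+1/h$ in~\eqref{eq-unif}, this reads
\[
 p(\x)e^{-|\x|}=\lambda^{-n}\sum_\mm q(\mm)(1+h)^{-|\mm|}\phi_\mm(\x).
\]
By Lemma~\ref{lem-rational}, it suffices to prove that $\sum_\mm q(\mm)\mathbf y^\mm$ is $\R_+$-rational in $\mathbf y=\z/(1+h)$.

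The forward differences of $q$ are $D^\bl q(\mm)=h^{|\bl|}(\partial^\bl p)^{[h]}(h\mm)$. They vanish for $|\bl|>d$, and by~\eqref{eq-far} they are non-negative when $|\mm|\ge M:=\lceil R/h\rceil$. Partition $\N^n$ into the finitely many sets $\mm^0+\N^J$, where $\mm^0\in\{0,\ldots,M\}^n$, $J=\{j:m^0_j=M\}$, and $\N^J$ is the set of multi-indices supported on $J$. Newton's interpolation formula gives
\[
 \sum_{\mm\in\mm^0+\N^J}q(\mm)\mathbf y^\mm
 =\mathbf y^{\mm^0}\sum_{\bl\in\N^J,\ |\bl|\le d}D^\bl q(\mm^0)\prod_{j\in J}\frac{y_j^{l_j}}{(1-y_j)^{l_j+1}} .
\]
If $J$ is empty, the only coefficient on the right is $q(\mm^0)>0$. Otherwise $|\mm^0|\ge M$, and all the coefficients are non-negative. Each piece is therefore $\R_+$-rational.
\end{proof}

We now take a density with a single zero. The zero rules out a reward representation, but it can be filled by moving mass along any prescribed direction. A linear map that annihilates this direction does not register the change.

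\begin{theorem}\label{thm-sep}
Let $n\ge2$, and let $\X$ have density proportional to $p(\x)e^{-|\x|}$ on $\R_+^n$, where
\[
 p(\x)=(1+x_1+\cdots+x_n)^{n-1}\sum_{j=1}^n(x_j-1)^2 .
\]
Then $\X\notin\MPH{n}$. However, $\A\X\in\MPH{k}$ for every $k\ge1$ and every $\A\in\R_+^{k\times n}$ of rank less than $n$.
\end{theorem}

\begin{proof}
Since $p(\zero)>0$ and $p(\one)=0$, Lemma~\ref{lem-dilation} shows that $\X\notin\MPH{n}$.

Given $\A$, choose $\bv\in\R^n\setminus\{\zero\}$ with $\A\bv=\zero$, and let $\partial_\bv$ be the derivative in direction $\bv$. Set
\[
 w(\x)=x_1\cdots x_n\,\langle\bv,\x-\one\rangle,\qquad q=\partial_\bv w-\langle\bv,\one\rangle w .
\]
Then $\deg q\le n+1$, $q(\one)=\|\bv\|^2>0$, and $qe^{-|\x|}=\partial_\bv(we^{-|\x|})$ inside the orthant. The function $e^{-\langle\s,\A\x\rangle}$ is constant in direction $\bv$, and $w$ vanishes on the boundary of the orthant. Integration by parts therefore gives
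\begin{equation}\label{eq-invisible}
 \int_{\R_+^n}e^{-\langle\s,\A\x\rangle}q(\x)e^{-|\x|}\,d\x=0,\qquad\s\in\R_+^k .
\end{equation}

We check that $p+\varepsilon q$ satisfies the hypotheses of Lemma~\ref{lem-poly} for small $\varepsilon>0$. The leading form of $p$ is $(\sum_jx_j)^{n-1}\sum_jx_j^2$. Every monomial of degree $n+1$ in $n$ variables is divisible by some $x_j^2$, so all coefficients of this form are positive. This persists for $p+\varepsilon q$ when $\varepsilon$ is small. On a neighbourhood of $\one$ we have $q>0$ and $p\ge0$. On the rest of the orthant, $p(\x)\ge c(1+|\x|)^{n+1}$ for some $c>0$, so $|q|/p$ is bounded there. Hence $p+\varepsilon q>0$ on $\R_+^n$ for small $\varepsilon$.

By Lemma~\ref{lem-poly}, there is $\X'\in\MPH{n}$ with density proportional to $(p+\varepsilon q)e^{-|\x|}$. Equation~\eqref{eq-invisible} at $\s=\zero$ shows that $\X$ and $\X'$ have the same normalizing constant. For general $\s$ it then shows that $\A\X$ and $\A\X'$ have the same transform. Since $\A\X'\in\MPH{k}$, the proof is complete.
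\end{proof}

\begin{corollary}\label{cor-chain}
For every $n\ge2$,
\[
 \MPH{n}=\MVPH{n}^{(n)}\subsetneq\MVPH{n}^{(n-1)}\subsetneq\cdots\subsetneq\MVPH{n}^{(1)}=\MVPH{n}.
\]
In particular $\MPH{2}\subsetneq\MVPH{2}$, and~\eqref{eq-bivariate} lies in the difference.
\end{corollary}

\begin{proof}
Let $1\le k<n$, and let $\X$ be the $(k+1)$-variate vector of Theorem~\ref{thm-sep}. Form $\bm Y=(\X,\bm E)$, where $\bm E$ consists of $n-k-1$ independent exponential variables, independent of $\X$. A non-negative $k$-dimensional image of $\bm Y$ is an independent sum $\A_1\X+\A_2\bm E$, in which $\A_1$ has rank at most $k$. Both summands are in $\MPH{k}$, so $\bm Y\in\MVPH{n}^{(k)}$. The first $k+1$ coordinates of $\bm Y$ are not in $\MPH{k+1}$, so $\bm Y\notin\MVPH{n}^{(k+1)}$.
\end{proof}

Zeros are not the only obstruction, even in two variates.

\begin{theorem}\label{thm-positive}
Let $p(\x)=1+x_1^3(x_1x_2-1)^2$. The strictly positive density $f(\x)=p(\x)e^{-x_1-x_2}/199$ on $\R_+^2$ belongs to $\MVPH{2}\setminus\MPH{2}$.
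\end{theorem}

\begin{proof}
Let $\ba\in\R_+^2\setminus\{\zero\}$. The transform of $\langle\ba,\X\rangle$ is rational, and its poles lie among the real points $-1/a_j$ with $a_j>0$. Since $p\ge1$, its density is at least $1/199$ times the density of $a_1E_1+a_2E_2$, where $E_1,E_2$ are independent standard exponential variables. By Theorem~\ref{thm-oc}, $\langle\ba,\X\rangle$ is PH.

Suppose that~\eqref{eq-dilation} holds. For $R\ge1$, take $t=1+1/R$ and $\x=(R,1/R)/t$. Then $p(t\x)=1$, $t\le2$ and $(t-1)|\x|\le2$, so~\eqref{eq-dilation} gives $p(\x)\le4e^{2\Lambda}$. But
\[
 p(\x)=1+(R/t)^3(1-t^{-2})^2\sim4R\qquad\text{as }R\to\infty,
\]
a contradiction.
\end{proof}

\begin{remark}
Each law constructed above has support $\R_+^n$, and the denominator of its transform is a product of powers of the factors $1+s_j$. Its leading form is a monomial. Neither the factorization criterion nor the support argument of~\cite{peralta} therefore excludes any of them, in any dimension.
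\end{remark}

\section[Characterization for laws of Perron type]{Characterization of $\MPH{n}$ and $\MVPH{n}$ for laws of Perron type}\label{sec-char}

Theorem~\ref{thm-positive} shows that positivity of the density must be accompanied by a condition on the poles. We formulate it in the variables~\eqref{eq-unif}.

\begin{definition}[Perron type]\label{def-perron}
A rational function $C(\z)$ has a \emph{simple dominant pole} if $C=P/Q$ for real polynomials with $Q(\zero)=1$, and every ray from the origin in $\R_+^n$ contains a point $\brho$ such that
\begin{itemize}
\item[(D1)] $Q(\brho)=0$, and $Q(\z)\ne0$ for every other $\z\in\C^n$ with $|z_j|\le\rho_j$ for all $j$;
\item[(D2)] $P(\brho)>0$, and $\partial_jQ(\brho)<0$ for all $j$.
\end{itemize}
A law on $\R_+^n$ is of \emph{Perron type} if, for some $\lambda>0$, its transform is $z_1\cdots z_n\,C(\z)$, where $z_j=\lambda/(\lambda+s_j)$, $C$ has a simple dominant pole, and $C(\zero)>0$.
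\end{definition}

In one variable this says that the pole of maximal real part is unique and simple, and that the density is positive at the origin. In several variables, (D1) and (D2) are what Perron--Frobenius theory yields for a chain in which all transitions are allowed.

\begin{remark}[Examples]\label{rem-examples}
Let $\M$ be a square matrix with positive entries. Let $\Z=\Z(\z)$ be diagonal, with each diagonal entry equal to one of $z_1,\ldots,z_n$ and each variable occurring. Put $Q=\det(\I-\Z\M)$, and on each ray choose $\brho$ so that $\Z(\brho)\M$ has spectral radius one.

Wielandt's theorem~\cite[Sec.~8.4]{hj} says that if $|\mathbf B|\le\A$ entrywise, $\A$ is irreducible, and the spectral radius of $\A$ is an eigenvalue of $\mathbf B$, then $\mathbf B$ is diagonally similar to $\A$. Apply it to the principal block on which $\Z(\brho)$ is non-zero. Comparing diagonal entries gives (D1). Moreover $\adj(\I-\Z(\brho)\M)=\bv\mathbf w$, where $\bv\ge0$ is a right and $\mathbf w>0$ a left Perron vector. Hence $\partial_jQ(\brho)=-\mathbf w(\partial_j\Z)\M\bv<0$. This gives two families of examples.

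First, a law with transform $\det\A/\det(\A+\diag(\s))$, where $\A$ is a nonsingular M-matrix with negative off-diagonal entries, is of Perron type. Take $\lambda$ large and $\M=\I-\A/\lambda$; then $P$ is a positive constant. For $n=2$ these are Kibble's bivariate exponential laws.

Second, let $\bm Y\in\MPH{n}$ have $p_0$, $\balpha$, $\mathbf t$ and the off-diagonal entries of $\T$ all positive, and suppose that the rows of $\K$ are coordinate unit vectors, each of which occurs. For $\lambda>\max_i|\T_{ii}|$, add independent exponential variables of rate $\lambda$ to the coordinates of $\bm Y$. The sum is of Perron type, with $\M=\I+\T/\lambda$ and $P=p_0Q+\lambda^{-1}\balpha\adj(\I-\Z\M)\Z\mathbf t$. Finite mixtures of vectors of independent Erlang variables are limits of such laws. Hence the laws of Perron type are weakly dense among all laws on $\R_+^n$.
\end{remark}

From here to Theorem~\ref{thm-soittola}, fix $C=P/Q$ with a simple dominant pole. Write $C=\sum_Na_N$ and $Q=1+Q_1+\cdots+Q_d$, where $a_N$ and $Q_i$ are forms of degrees $N$ and $i$. Let $\beta_1(\z),\ldots,\beta_d(\z)$ be the roots in $y$ of
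\[
 \chi(y,\z)=y^dQ(\z/y)=y^d+Q_1(\z)y^{d-1}+\cdots+Q_d(\z).
\]
For $\br\in\R_+^n\setminus\{\zero\}$, define $\beta(\br)>0$ by requiring $\br/\beta(\br)$ to be the point $\brho$ on the ray through $\br$. For $\z\ne\zero$, put $\beta_*(\z)=\beta(|z_1|,\ldots,|z_n|)$. Condition (D1) gives
\begin{equation}\label{eq-dom}
 \max_i|\beta_i(\z)|\le\beta_*(\z),\qquad\text{with equality only if }\z\in e^{i\theta}\R_+^n\text{ for some }\theta\in\R .
\end{equation}
When $\z\in e^{i\theta}\R_+^n$, exactly one root attains the bound, and it is simple because $\langle\brho,\nabla Q(\brho)\rangle<0$. In particular $\beta(\br)=\max_i|\beta_i(\br)|$, so $\beta_*$ is continuous.

Define the compact sets
\[
 \mathcal S=\{\br\in\R_+^n:|\br|=1\},\qquad\Omega=\{e^{i\theta}\br:\theta\in\R,\ \br\in\mathcal S\},\qquad\mathcal T=\{\z\in\C^n:|\z|=1\}.
\]
By compactness, there is $\kappa_0\in(0,1)$ such that on $\Omega$ all roots but one have modulus less than $\kappa_0\beta_*$. Consider the set of $\z\ne\zero$ at which one root has modulus greater than $\kappa_0\beta_*(\z)$ and the other $d-1$ have modulus less than $\kappa_0\beta_*(\z)$. This set is open and contains $\Omega$. On it, the large root is a holomorphic extension of $\beta$, which we again call $\beta$. Fix a compact neighbourhood $V$ of $\Omega$ in $\mathcal T$ that is contained in this set.

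We record two consequences. By~\eqref{eq-dom} and compactness, outside any neighbourhood of $\Omega$ in $\mathcal T$ all roots have modulus at most $\kappa\beta_*$, for some $\kappa<1$. Also, differentiating $Q(\z/\beta(\z))=0$ gives
\begin{equation}\label{eq-grad}
 \partial_j\beta(\br)=\frac{\partial_jQ(\brho)}{\langle\brho,\nabla Q(\brho)\rangle}>0,\qquad\br\in\mathcal S,\ 1\le j\le n .
\end{equation}

The first lemma shows that non-degeneracy of the saddle point is automatic. Products such as $\br e^{\mathbf u}$ are taken coordinatewise.

\begin{lemma}\label{lem-hessian}
Let $\br\in\mathcal S$ with $r_n>0$, and let $I=\{j<n:r_j>0\}$. The Hessian of $\mathbf u\mapsto\log\beta(\br e^{\mathbf u})$ at $\mathbf u=\zero$, with respect to the variables $(u_j)_{j\in I}$, is positive definite.
\end{lemma}

\begin{proof}
Let $\bv\ne\zero$ be real and supported on $I$, and put $h(w)=\log\beta(\br e^{w\bv})$. This function is holomorphic near $0$ and has real Taylor coefficients. For small non-real $w$, the point $\br e^{w\bv}$ has a positive last coordinate and some non-real coordinate. Hence~\eqref{eq-dom} gives $\Re h(w)<h(\Re w)$.

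In particular $h$ is not affine. Let $cw^\nu$, with $\nu\ge2$ and $c\ne0$, be its first non-linear term. Replacing $w$ by $\varepsilon w$ and letting $\varepsilon\downarrow0$, we obtain
\[
 c\bigl(\Re(w^\nu)-(\Re w)^\nu\bigr)\le0\qquad\text{for all }w\in\C .
\]
The choice $w=e^{\pi i/\nu}$ gives $c>0$. If $\nu\ge3$, the choice $w=e^{2\pi i/\nu}$ gives $c<0$. Therefore $\nu=2$ and $h''(0)>0$.
\end{proof}

Let $(g_k)$ be a sequence of real forms with degrees $N_k\to\infty$, and let $\gamma$ be continuous on $V$. We say that $(g_k)$ has \emph{amplitude} $\gamma$ if, for some $\kappa<1$ and uniformly on $\mathcal T$,
\begin{equation}\label{eq-amp}
 g_k(\z)=\gamma(\z)\beta(\z)^{N_k}+O\bigl(\kappa^{N_k}\beta_*(\z)^{N_k}\bigr),
\end{equation}
where the first term is read as zero outside $V$. Amplitudes add when we add sequences with equal degrees. They multiply when we multiply sequences whose degrees have ratios bounded above and below.

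\begin{lemma}\label{lem-saddle}
Suppose that $(g_k)$ has an amplitude $\gamma$ that is positive on $\mathcal S$. Then, for all large $k$, every monomial of degree $N_k$ has a strictly positive coefficient in $g_k$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence there are multi-indices $\mm$ with $|\mm|=N=N_k$ such that the coefficient $c$ of $\z^\mm$ in $g=g_k$ satisfies $c\le0$. We suppress the index $k$, and write $\varphi=\log\beta$ and $\mu_j=m_j/N$.

Maximize $\br^\mm/\beta(\br)^N$ over the face of $\mathcal S$ on which $r_j=0$ whenever $m_j=0$. The function is homogeneous of degree zero and vanishes on the relative boundary of this face. A maximizer $\br$ therefore satisfies
\begin{equation}\label{eq-saddle}
 r_j\,\partial_j\varphi(\br)=\mu_j,\qquad1\le j\le n .
\end{equation}
By~\eqref{eq-grad}, $r_j$ and $\mu_j$ are comparable, with uniform constants. Passing to a further subsequence, assume that $\br\to\br^*$ and that each $m_j$ is either constant or tends to infinity. Relabel so that $r_n^*>0$, and put
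\[
 I=\{j<n:r_j^*>0\},\qquad J=\{j:r_j^*=0\}.
\]
Note that $m_j\to\infty$ for $j\in I$. Since $g$ is homogeneous, Fourier inversion with $\theta_n=0$ gives
\begin{equation}\label{eq-fourier}
 (2\pi)^{n-1}\frac{c\,\br^\mm}{\beta(\br)^N}=\int_{[-\pi,\pi]^{n-1}}\frac{g(\br e^{i\bth})}{\beta(\br)^N}\,e^{-i\langle\mm,\bth\rangle}\,d\bth .
\end{equation}

Fix a small $\delta>0$. Where $\|\bth_I\|>\delta$, the point $\br e^{i\bth}$ stays away from $\Omega$, so the integrand is exponentially small in $N$. Where $\|\bth_I\|\le\delta$, the point is close to $\br^*$ for every value of $\bth_J$, because $r_j\to0$ for $j\in J$. Up to an exponentially small error, the integrand is then $\gamma(\br e^{i\bth})e^{N\psi(\bth)}$, with
\[
 \psi(\bth)=\varphi(\br e^{i\bth})-\varphi(\br)-i\sum_j\mu_j\theta_j .
\]

Put $\xi_j=r_j(e^{i\theta_j}-1)$ for $j\in J$. Expand $\varphi$ to first order in these increments and to second order in $\bth_I$. Using~\eqref{eq-saddle}, we obtain
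\[
 \psi(\bth)=-\tfrac12\bth_I^\top\mathbf H(\br)\bth_I+\sum_{j\in J}\mu_j\bigl(e^{i\theta_j}-1-i\theta_j\bigr)
 +O\bigl(\|\bth_I\|^3+\|\bth_I\|\|\bm\xi\|+\|\bm\xi\|^2\bigr).
\]
Here $\mathbf H(\br)$ is the Hessian of $\varphi(\br e^{\mathbf u})$ in $(u_j)_{j\in I}$ at $\mathbf u=\zero$. It converges to $\mathbf H(\br^*)$, which is positive definite by Lemma~\ref{lem-hessian}. Let
\[
 \omega(\bth)=\|\bth_I\|^2+\sum_{j\in J}\mu_j\theta_j^2 .
\]
For $j\in J$ we have $r_j=O(\mu_j)$ and $r_j\to0$, so $\|\bm\xi\|^2\le\sum_{j\in J}r_j^2\theta_j^2=o(1)\,\omega(\bth)$. The error term is therefore $O\bigl((\|\bth_I\|+o(1))\,\omega(\bth)\bigr)$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, there is $c_1>0$ such that $\Re\psi\le-c_1\omega$ on this region, for small $\delta$ and large $N$.

Let $G$ be the set of $j<n$ with $m_j\to\infty$, and substitute $\theta_j=y_j/\sqrt{m_j}$ for $j\in G$. The integrand is dominated by a multiple of $\exp(-c_1\sum_{j\in G}y_j^2)$, and the remaining variables range over $[-\pi,\pi]$. At each fixed point $N\omega$ stays bounded and $\bth_I\to\zero$, so $N$ times the error term tends to zero. The integrand therefore converges to
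\[
 \gamma(\br^*)\,e^{-\frac12\mathbf y_I^\top\mathbf H'\mathbf y_I}\prod_{j\in J\cap G}e^{-y_j^2/2}\prod_{j\in J\setminus G}\exp\bigl(m_j(e^{i\theta_j}-1-i\theta_j)\bigr),
\]
where $\mathbf H'$ is a positive diagonal rescaling of $\mathbf H(\br^*)$ and so is positive definite. The Gaussian factors have positive integrals. Each factor in the last product has integral $2\pi e^{-m_j}m_j^{m_j}/m_j!>0$, with $0^0=1$.

By dominated convergence, the right side of~\eqref{eq-fourier}, multiplied by $\prod_{j\in G}\sqrt{m_j}$, has a strictly positive limit. The exponentially small errors do not contribute, because this multiplier is at most $N^{n/2}$. This contradicts $c\le0$.
\end{proof}

We can now prove a multivariate version of Soittola's theorem for simple dominant poles.

\begin{theorem}\label{thm-soittola}
Let $C=\sum c_\mm\z^\mm$ have a simple dominant pole. For all sufficiently large $k$, we have $c_\mm>0$ whenever $|\mm|\ge k$, and the series $\sum_{|\mm|\ge k}c_\mm\z^\mm$ is $\R_+$-rational. In particular, $C$ is $\R_+$-rational if and only if all its coefficients are non-negative.
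\end{theorem}

\begin{proof}
The value $a_N(\z)$ is the coefficient of $t^N$ in $C(t\z)$. For $\z\in V$, move the contour in Cauchy's formula to $|t|=1/(\kappa_0\beta_*(\z))$. It crosses only the simple pole $t=1/\beta(\z)$. For $\z\in\mathcal T\setminus V$, it can be moved to $|t|=1/(\kappa\beta_*(\z))$, for a fixed $\kappa<1$, without meeting a pole. By compactness, $C(t\z)$ is uniformly bounded on these contours. Thus $(a_N)$ has amplitude
\[
 \gamma_0(\z)=-\frac{P(\bm\zeta)}{\sum_j\zeta_j\,\partial_jQ(\bm\zeta)},\qquad\bm\zeta=\z/\beta(\z).
\]
This is positive on $\mathcal S$ by (D2). Lemma~\ref{lem-saddle} gives the first assertion.

Let $k>\deg P$, and write
\[
 D(t)=\prod_{i=1}^d(1-\beta_i^kt)=\sum_{i=0}^d(-1)^i\sigma_it^i .
\]
Each $\sigma_i$ is symmetric in the roots, so it is a real form of degree $ik$ in $\z$. As $k\to\infty$, $\sigma_1$ has amplitude $1$. For $i\ge2$, $\sigma_i$ has amplitude $0$, because each of its terms contains a non-dominant root.

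For $k\le N<2k$, let $U_N(t)=\sum_{l\ge0}a_{N+kl}t^l$. Since $QC=P$, the sequence $(a_M)_{M\ge k}$ satisfies the linear recurrence with characteristic polynomial $\chi$. The Cayley--Hamilton theorem, applied to the $k$th power of its companion matrix, gives
\[
 D(t)U_N(t)=\sum_{l=0}^{d-1}F_lt^l,\qquad F_l=\sum_{i=0}^l(-1)^i\sigma_i\,a_{N+k(l-i)} .
\]
Along any choice of $N=N(k)\in[k,2k)$, the form $F_0$ has amplitude $\gamma_0$. For $l\ge1$, the form $F_l$ has amplitude $\gamma_0-\gamma_0=0$.

Put $b=\sigma_1/2$, and divide numerator and denominator by $1-bt$. We obtain
\begin{equation}\label{eq-division}
 U_N(t)=\frac{\sum_{l\ge0}S_lt^l}{1-\sum_{i\ge1}R_it^i},
\end{equation}
where
\[
 S_l=\sum_{j=0}^{\min(l,d-1)}F_jb^{l-j},\qquad R_i=b^i-\sum_{j=2}^{\min(i,d)}(-1)^j\sigma_jb^{i-j}.
\]
These are forms of degrees $N+kl$ and $ki$, with amplitudes $2^{-l}\gamma_0$ and $2^{-i}$. By Lemma~\ref{lem-saddle}, the forms
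\[
 b=R_1,\ R_2,\ \ldots,\ R_d,\qquad S_0,\ \ldots,\ S_{d-1}
\]
have positive coefficients for all large $k$. This holds simultaneously for all $N\in[k,2k)$, since otherwise some choice of $N(k)$ would contradict the lemma.

The remaining terms are $S_l=b^{l-d+1}S_{d-1}$ for $l\ge d-1$ and $R_i=b^{i-d}R_d$ for $i\ge d$. Hence
\[
 \sum_{l\ge0}S_l=\sum_{l<d-1}S_l+\frac{S_{d-1}}{1-b},\qquad\sum_{i\ge1}R_i=\sum_{1\le i<d}R_i+\frac{R_d}{1-b}
\]
are $\R_+$-rational series in $\z$, and the second has no constant term. We may set $t=1$ in~\eqref{eq-division}, because the degrees in $\z$ increase with the power of $t$. Thus $U_N(1)$ is $\R_+$-rational, and so is $\sum_{N=k}^{2k-1}U_N(1)=\sum_{|\mm|\ge k}c_\mm\z^\mm$. The last assertion follows by adding back the terms of degree less than $k$.
\end{proof}

Theorem~\ref{thm-soittola} provides a Markov chain for all but finitely many terms of the Erlang expansion. The remaining terms may have either sign, and Lemma~\ref{lem-poly} deals with them. By a \emph{slice} we mean a set $\{\x\in\R_+^n:\langle\ba,\x\rangle=t\}$ with $\ba\in\R_+^n\setminus\{\zero\}$ and $t>0$.

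\begin{theorem}[Characterization]\label{thm-char}
Let $\X$ be of Perron type. Then $\X$ has a real-analytic density $f$ on $\R_+^n$ with $f(\zero)>0$, and the following hold.
\begin{itemize}
\item[(a)] $\X\in\MPH{n}$ if and only if $f(\x)>0$ for every $\x\in\R_+^n$.
\item[(b)] $\X\in\MVPH{n}$ if and only if $f$ does not vanish identically on any slice.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda$ and $C=\sum c_\mm\z^\mm$ be as in Definition~\ref{def-perron}. The coefficients grow at most exponentially in $|\mm|$, so $f=\sum c_\mm\phi_\mm$ is the restriction to $\R_+^n$ of an entire function. When all $s_j$ are large, termwise integration shows that the transform of $f$ is $L_{\X}(\s)$. By uniqueness of Laplace transforms, $f$ is the density of $\X$. Also $f(\zero)=\lambda^nC(\zero)>0$.

Split the expansion as
\begin{equation}\label{eq-split}
 f(\x)=p_k(\x)e^{-\lambda|\x|}+f_k(\x),\qquad p_k(\x)=\lambda^n\sum_{|\mm|<k}c_\mm\frac{(\lambda\x)^\mm}{\mm!},\qquad f_k=\sum_{|\mm|\ge k}c_\mm\phi_\mm .
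\end{equation}
The function $f_k$ is integrable, being a difference of integrable functions. By Theorem~\ref{thm-soittola} and Lemma~\ref{lem-rational}, there is $k_0$ such that $c_\mm>0$ for $|\mm|\ge k_0$, and $f_k$ is a positive multiple of an $\MPH{n}$ density for every $k\ge k_0$. In particular $\sum|c_\mm|<\infty$.

(a) Necessity is Lemma~\ref{lem-dilation}. Conversely, suppose that $f>0$. For $k>k_0$, every monomial of degree $k-1$ has a positive coefficient in $p_k$, and $p_k\ge p_{k_0+1}$ on the orthant. The polynomial $p_{k_0+1}$ is positive outside some compact subset of the orthant. On that subset, $p_k$ converges uniformly to $e^{\lambda|\x|}f>0$. Hence $p_k>0$ on $\R_+^n$ for large $k$, and Lemma~\ref{lem-poly} applies. Equation~\eqref{eq-split} then exhibits $f$ as a mixture of two $\MPH{n}$ densities.

(b) Fix $\ba\in\R_+^n\setminus\{\zero\}$ and $k\ge k_0$, and let $a_j$ be a largest coordinate of $\ba$. We first show that the pole condition of Theorem~\ref{thm-oc} always holds. By~\eqref{eq-split}, the transform of $\langle\ba,\X\rangle$ is the sum of two terms. The first is a rational function whose poles are real and at most $-\lambda/a_j$. The second is a positive multiple of a PH transform, so it has a unique pole $-\eta$ of maximal real part, and this pole is its abscissa of convergence. For $0\le u<\lambda/a_j$,
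\[
 \int e^{u\langle\ba,\x\rangle}f_k(\x)\,d\x=\sum_{|\mm|\ge k}c_\mm\z^{\mm+\one},\qquad z_i=\frac{\lambda}{\lambda-ua_i}\ge1 .
\]
As $u\uparrow\lambda/a_j$ we have $z_j\to\infty$. By (D1) and (D2), the restriction of $C$ to the $j$th axis has a pole. The series therefore diverges for some $u<\lambda/a_j$, which means that $\eta<\lambda/a_j$. So $-\eta$ is the unique pole of maximal real part of the whole transform.

Up to a positive constant, the density of $\langle\ba,\X\rangle$ at $t>0$ is the integral of $f$ over the corresponding slice. This version of the density is continuous. Indeed, it equals $\sum c_\mm\psi_\mm(t)$, where $\psi_\mm$ is the density of the projection of $\phi_\mm$. Each $\psi_\mm$ is continuous on $(0,\infty)$ and bounded by $\lambda/a_j$, and $\sum|c_\mm|<\infty$. Since $f$ is continuous and non-negative, the integral is positive exactly when $f$ is not identically zero on the slice. Theorem~\ref{thm-oc} now gives (b).
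\end{proof}

The characterization turns every reward law of Perron type into a separating example.

\begin{corollary}\label{cor-many}
Let $f$ be an $\MPH{n}$ density of Perron type, with rate $\lambda$. There is $c>0$ such that $f(\x)-c\,x_1\cdots x_ne^{-\lambda|\x|}$ is a positive multiple of a density of Perron type in $\MVPH{n}\setminus\MPH{n}$.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm-char}(a), $e^{\lambda|\x|}f(\x)$ is bounded below on $\R_+^n$ by a positive multiple of $(1+|\x|)^{n+1}$. Hence $e^{\lambda|\x|}f(\x)/(x_1\cdots x_n)$ attains a positive minimum $c$ on the open orthant. With this $c$, the new function is non-negative, has a zero, and is positive on the coordinate axes. Every slice meets one of these axes. Before normalization, $P$ changes by a multiple of $z_1\cdots z_nQ$, which affects neither $P(\zero)$ nor $P(\brho)$. The new law is therefore of Perron type, and Theorem~\ref{thm-char} applies.
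\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The question of Bladt and Nielsen now has the same answer in every dimension: $\MPH{n}\ne\MVPH{n}$ for all $n\ge2$. Moreover, the existence of a reward representation cannot be inferred from the existence of representations for all lower-dimensional non-negative images. For laws of Perron type the reason is explicit. A reward representation requires positivity of the density at each point, whereas the one-dimensional projections require only positivity of its integrals over slices.

Theorem~\ref{thm-char} is not a description of all of $\MPH{n}$. It does not treat multiple dominant poles, densities that vanish at the origin, or laws with singular parts. Nor does it treat laws whose representations need reward directions other than the coordinate axes, although the necessity in part (a) does allow arbitrary reward matrices. Theorem~\ref{thm-positive} shows that outside the Perron type further conditions at infinity are needed. Identifying those conditions, and bounding the number of states in the representations constructed here, are open problems.

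\end{document}
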